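\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Seq}{{\mathsf{Seq}}}
\newcommand{\UNIF}{{\mathsf{NON}}}
\newcommand{\unif}{\operatorname{\mathsf{non}}}
\newcommand{\ran}{\operatorname{\mathsf{range}}}
\newcommand{\ZFCa}{{\mathsf{ZFC}}}
\newcommand{\CH}{{\mathsf{CH}}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\QED}{\hspace{0.1in}\square\vspace{0.1in}}
\newcommand{\Proof}{{\sc Proof}\hspace{0.2in}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Continuous images of unbounded sets of reals}
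\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We will show that in Laver's model every set of reals is either Menger or
can be continuously mapped onto the Baire space, and is either Hurewicz or
has a nonmeager continuous image. In the same model every set of size
continuum has a relative $G_\delta$ subset which can be continuously mapped
onto the Baire space.
\end{abstract}
\maketitle

\section{Introduction}

By a set of reals we mean a subset of $2^\omega$. Suppose that $\J$ is a
$\sigma$-ideal on a Polish space $Y$, containing the singletons but not
$Y$. Following \cite{BS} put
$$\UNIF(\J)=\{X\subseteq 2^\omega : F[X]\in\J \text{ for every continuous }
F:X\longrightarrow Y\}.$$
Let $\N$ and $\M$ be the ideals of null and of meager subsets of $2^\omega$.
Bartoszy\'nski and Shelah \cite{BS} found a model in which $\UNIF(\N)$ has
only countable members. They also showed, sharpening \cite{JMSS}, that
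$\UNIF(\M)$ always contains a set of size $\gb$. The images of their set
are meager because it has the Hurewicz property. Here we ask whether
$\ZFCa$ can supply any other reason for the continuous images of a set to
be meager, or even for them to omit a single point of $\omega^\omega$.

A space $X$ is \emph{Menger} if for all open covers ${\mathcal U}_n$,
$n\in\omega$, there are finite ${\mathcal V}_n\subseteq{\mathcal U}_n$ such
that each $x\in X$ lies in $\bigcup{\mathcal V}_n$ for some $n$. It is
\emph{Hurewicz} if ``some'' can be replaced by ``all but finitely many''.
A set of reals is not Menger iff it has a dominating continuous image in
$\omega^\omega$, and it is not Hurewicz iff it has an unbounded one
(\cite{Hur}, \cite{Rec}). For analytic sets much more is true. By
Hurewicz's theorem (\cite{Kec}, 21.18) an analytic set of reals which is
not Menger contains a relatively closed copy of $\omega^\omega$, and so it
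can be mapped onto $\omega^\omega$. We will show that, consistently, this
conclusion needs no definability assumption.

\begin{theorem}\label{main}
In Laver's model the following hold for every $X\subseteq 2^\omega$.
\begin{enumerate}
\item $X$ is not Menger iff $X$ can be continuously mapped onto
$\omega^\omega$.
\item $X$ is not Hurewicz iff $X$ can be continuously mapped onto a
nonmeager subset of $\omega^\omega$.
\item $|X|=\gc$ iff there are a $G_\delta$ set $H$ and a continuous
$F:H\longrightarrow\omega^\omega$ such that $F[X\cap H]=\omega^\omega$.
\end{enumerate}
\end{theorem}

It follows that in this model
\begin{itemize}
\item $\UNIF(\M)$ consists exactly of the Hurewicz sets which cannot be
mapped onto $2^\omega$, so it is as small as $\ZFCa$ permits,
\item the Menger sets form the largest class of sets of reals which is
closed under continuous images and contains no copy of $\omega^\omega$,
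\item every set whose subsets are all Menger, or all in $\UNIF(\M)$, has
size less than $\gc$.
\end{itemize}

The closest earlier result is due to Miller and Tsaban \cite{MT}: in
Laver's model every set of size $\gc$ has an unbounded Borel image. Part
(3) replaces ``unbounded'' by ``equal to $\omega^\omega$''. Miller
\cite{Mil83} proved that in the Sacks model every set of size $\gc$ can be
continuously mapped onto $[0,1]$, and Corazza \cite{Cor} gave another such
model. That statement contradicts $\gb=\gc$, by the example of \cite{BS},
while in Laver's model $\gb=\gc$. We know of no earlier model for (1) or
for (2).

Two ideas of the proof have precedents. Miller \cite{Mil07} observed that a
set meeting every Laver subtree of a fixed Laver tree can be mapped onto
$2^\omega$, by reading one digit off each splitting. Our maps also read
their values off the large jumps of the argument, but they have to work for
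an arbitrary unbounded real of the iteration. To arrange this we prove a
preservation theorem, which is related to Dow's theorem \cite{Dow} on
$\omega$-splitting families in Laver's model.

\section{Limitations}

We begin with two known facts, which show how far Theorem \ref{main} can
go. The first one is the argument of \cite{JMSS} and \cite{BS}. The second
one uses a construction like those in \cite{TZ}.

\begin{lemma}\label{zfc}
The following are provable in $\ZFCa$.
\begin{enumerate}
\item A Hurewicz set which cannot be continuously mapped onto $2^\omega$
belongs to $\UNIF(\M)$.
\item There is a set which is not Hurewicz and cannot be continuously
mapped onto $2^\omega$.
\end{enumerate}
\end{lemma}
\Proof
(1) Let $Z\subseteq2^\omega$ be a continuous image of such a set. Then $Z$
is Hurewicz. It contains no nonempty clopen set, since that would be a
retract of $Z$ homeomorphic to $2^\omega$. Pick a dense set
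$\{d_n:n\in\omega\}$ disjoint from $Z$. By the Hurewicz property there are
$k_n$ such that every $z\in Z$ satisfies $z\rest k_n\neq d_n\rest k_n$ for
almost all $n$. The set of all $z$ with this property is meager.

\bigskip

(2) If $\gb<\gc$ take an unbounded set of size $\gb$. Otherwise let
$\{f_\xi:\xi<\gc\}$ be a $\leq^\star$-increasing dominating family. Choose
infinite, coinfinite sets $x_\xi\subseteq\omega$ such that $f_\xi$
dominates neither the increasing enumeration of $x_\xi$ nor that of its
complement. Put $X=\{x_\xi:\xi<\gc\}\cup[\omega]^{<\omega}$. Enumerating
complements maps $X$ continuously onto an unbounded set. A compact set
disjoint from $[\omega]^{<\omega}$ is bounded, so it meets $X$ in fewer
than $\gc$ points. Hence, if $F:X\longrightarrow2^\omega$ is continuous and
$P$ is a perfect set disjoint from the image of $[\omega]^{<\omega}$, then
$|F^{-1}[P]|<\gc$. Thus $F$ is not onto.~$\QED$

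So Menger cannot be replaced by Hurewicz in Theorem \ref{main}(1), and the
nonmeager set in Theorem \ref{main}(2) cannot be required to be the whole
space. In Theorem \ref{main}(3) one cannot dispense with $H$, because of
the set of size $\gb$ from \cite{BS}. None of the three statements is a
theorem of $\ZFCa$. The first fails if $\gd<\gc$, the second fails if
$\gb<\unif(\M)$, and the third fails if there is a Luzin set of size $\gc$.

\section{Making continuous images large}\label{large}

Let $\V$ satisfy $\CH$, and let $\V_\alpha$, $\alpha\leq\omega_2$, be the
models given by the countable support iteration of Laver forcing over $\V$.
Laver's model is $\V_{\omega_2}$. We use the following standard facts (see
\cite{Lav}, \cite{BJbook}, and Section 3 of \cite{MT}).
\begin{enumerate}
\item[(L1)] In $\V_{\omega_2}$ we have $\gb=\gc=\aleph_2$. For
$\alpha<\omega_2$ the model $\V_\alpha$ has $\aleph_1$ reals.
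\item[(L2)] For $\alpha<\omega_2$, $\V_{\omega_2}$ is an extension of
$\V_\alpha$ by the countable support iteration of Laver forcing defined in
$\V_\alpha$.
\item[(L3)] If $\Phi\in\V_{\omega_2}$ is a function from reals to reals,
then for some $\alpha<\omega_2$ the restriction of $\Phi$ to the reals of
$\V_\alpha$ belongs to $\V_\alpha$.
\end{enumerate}

Put $\Seq=\omega^{<\omega}$, let $\Seq^+$ be the set of nonempty members of
$\Seq$, and fix a recursive enumeration $\<t_i:i\in\omega\>$ of $\Seq$. For
$g:\Seq\longrightarrow\omega$ define the set of \emph{jumps}
$$J_g=\{s^\frown k: s\in\Seq,\ k>g(s)\}.$$
The set of all $x\in\omega^\omega$ which extend $t_i$ and have no longer
initial segment in $J_g$ is compact. Let $h_g(n)$ be the least number which
exceeds $x(n)$ for all $x$ in the sets corresponding to $t_0,\dots,t_n$.
Then $h_g$ is computable from $g$, and
\begin{equation}\label{few}
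\text{if } \forall^\infty n\ x\rest n\notin J_g, \text{ then }
\forall^\infty n\ x(n)<h_g(n).
\end{equation}

\begin{definition}
A \emph{code} is a pair $(g,a)$, where $g:\Seq\longrightarrow\omega$ and
$a:\Seq\longrightarrow\Seq^+$.
\end{definition}

Think of $a(t)$ as a word which is printed when $x$ passes through $t$. The
next theorem says that, for a suitable code, the words printed at the jumps
of $x$ follow a prescribed plan. It is essential that the plan may depend
on the code in an arbitrary way.

\begin{theorem}\label{steer}
The following holds in $\V_{\omega_2}$. Suppose that a function
$\sigma_{g,a}:\Seq\longrightarrow\Seq^+$ is given for every code $(g,a)$.
Then there is $d\in\omega^\omega$ such that for every $x\in\omega^\omega$
there is a code $(g,a)$ with $h_g\leq^\star d$ and
\begin{equation}\label{follow}
\forall^\infty n\ \Bigl(x\rest(n+1)\in J_g\ \rightarrow\
a\bigl(x\rest(n+1)\bigr)=\sigma_{g,a}(x\rest n)\Bigr).
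\end{equation}
\end{theorem}

By (\ref{few}), if $x\not\leq^\star d$ then $x$ has infinitely many initial
segments in this $J_g$. We will prove Theorem \ref{steer} in Section
\ref{laver}, and now we derive the mapping theorems from it. Write
$y=^\star z$ if $y(n)=z(n)$ for almost all $n$.

\begin{lemma}\label{columns}
Suppose that $Z\subseteq\omega^\omega$ meets every $=^\star$-class. Then
$\pi[Z]=\omega^\omega$ for some continuous
$\pi:\omega^\omega\longrightarrow\omega^\omega$.
\end{lemma}
\Proof
Fix a bijection $p:\omega\times\omega\longrightarrow\omega$ and let
$\pi_i(z)(n)=z(p(i,n))$. Suppose that for each $i$ there is
$y_i\notin\pi_i[Z]$. Take $y$ with $\pi_i(y)=y_i$ for all $i$, and take
$z\in Z$ with $z=^\star y$. Then $\pi_i(z)=y_i$ for almost all $i$, a
contradiction.~$\QED$

\begin{theorem}\label{baire}
In $\V_{\omega_2}$ the following hold for every $X\subseteq\omega^\omega$.
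\begin{enumerate}
\item If $X$ is dominating, then $F[X]=\omega^\omega$ for some continuous
$F:\omega^\omega\longrightarrow\omega^\omega$.
\item If $X$ is unbounded, then $F[X]$ is nonmeager for some continuous
$F:\omega^\omega\longrightarrow\omega^\omega$.
\item If $X$ is unbounded, then $F[X\cap H]=\omega^\omega$ for some
$G_\delta$ set $H$ and some continuous $F:H\longrightarrow\omega^\omega$.
\end{enumerate}
\end{theorem}
\Proof
For $\Lambda\subseteq\Seq^+$ and $a:\Seq\longrightarrow\Seq^+$ define
$w=w_{\Lambda,a}:\Seq\longrightarrow\Seq$ by $w(\emptyset)=\emptyset$ and
$$w(s^\frown k)=\left\{\begin{array}{ll}
w(s)^\frown a(s^\frown k)&\text{if } s^\frown k\in\Lambda\\
w(s)&\text{otherwise.}\end{array}\right.$$
The set $H_\Lambda=\{x:\exists^\infty n\ x\rest n\in\Lambda\}$ is
$G_\delta$, and $F_{\Lambda,a}(x)=\bigcup_n w(x\rest n)$ defines a
continuous function from $H_\Lambda$ to $\omega^\omega$.

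\bigskip

(1) For a code $(g,a)$ let
$$\Lambda_g=J_g\cup\{s^\frown k:k<h_g(|s|)\}.$$
By (\ref{few}), $H_{\Lambda_g}=\omega^\omega$. In view of Lemma
\ref{columns} it is enough to find a code such that $F_{\Lambda_g,a}[X]$
meets every $=^\star$-class. Suppose that there is none. For each code
choose $y_{g,a}$ whose class misses $F_{\Lambda_g,a}[X]$, and let
$\sigma_{g,a}(s)$ be the one-letter word
$$\sigma_{g,a}(s)=\bigl\langle y_{g,a}\bigl(|w_{\Lambda_g,a}(s)|\bigr)
\bigr\rangle .$$
Let $d$ be given by Theorem \ref{steer}. Pick $x\in X$ such that
$d(n)<x(n)$ for almost all $n$, and then a code $(g,a)$ for $x$ as in that
theorem. Write $w=w_{\Lambda_g,a}$ and $y=y_{g,a}$.

Since $h_g\leq^\star x$, for almost all $n$ we have $x\rest n\in\Lambda_g$
iff $x\rest n\in J_g$. By (\ref{follow}), for almost all $n$ the word
$w(x\rest(n+1))$ is either $w(x\rest n)$, or $w(x\rest n)$ followed by the
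single letter $y(|w(x\rest n)|)$. Therefore
$F_{\Lambda_g,a}(x)=^\star y$, contrary to the choice of $y$.

\bigskip

(2) Take $\Lambda=\Seq^+$, so that $H_\Lambda=\omega^\omega$. Suppose that
for every $a$ we have $F_{\Lambda,a}[X]\subseteq\bigcup_nC^a_n$, where the
sets $C^a_0\subseteq C^a_1\subseteq\cdots$ are closed and nowhere dense.
Choose $\sigma_{g,a}(s)\in\Seq^+$ so that no member of $C^a_{|s|}$ extends
$w_{\Lambda,a}(s)^\frown\sigma_{g,a}(s)$. Let $d$ be given by Theorem
\ref{steer}, pick $x\in X$ with $x\not\leq^\star d$, and take a code
$(g,a)$ for $x$. Then $a(x\rest(n+1))=\sigma_{g,a}(x\rest n)$ for
infinitely many $n$, and $F_{\Lambda,a}(x)\notin C^a_n$ for each such $n$.
Hence $F_{\Lambda,a}(x)\notin\bigcup_nC^a_n$, a contradiction.

\bigskip

(3) Repeat the proof of (1) with $J_g$ in place of $\Lambda_g$, choosing
$y_{g,a}$ whose class misses $F_{J_g,a}[X\cap H_{J_g}]$. This time pick
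$x\in X$ with $x\not\leq^\star d$. If $(g,a)$ is a code for $x$, then
$x\in H_{J_g}$, and (\ref{follow}) gives
$F_{J_g,a}(x)=^\star y_{g,a}$ as before.~$\QED$

Parts (1) and (2) of Theorem \ref{main} follow. Indeed, a set which is not
Menger (not Hurewicz) has a dominating (unbounded) continuous image, to
which Theorem \ref{baire} applies. The converses hold in $\ZFCa$, as
$\omega^\omega$ is dominating and bounded sets are meager. Part (3) will be
proved in Section \ref{more}.

\section{Definition of thin sets}

Let $I_n=\{t_i:i<n\}$. For $m\in\omega$ let $\K_m$ be the family of all
$B\subseteq\Seq$ which do not contain $m+1$ pairwise incomparable
sequences. This is a closed subset of the Cantor space
${\mathcal P}(\Seq)$, and it is closed under taking subsets. The union of a
member of $\K_m$ and a member of $\K_{m'}$ belongs to $\K_{m+m'}$. From now
on $N$ is a countable elementary submodel of $H(\chi)$, for a large regular
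$\chi$.

\begin{definition}
A sequence $\<B_j:j\in\omega\>$ is \emph{vanishing of width $m$} if
$B_j\in\K_m$ and $B_j\cap I_j=\emptyset$ for all $j$. It is
\emph{vanishing} if this holds for some $m$.

A set $A\subseteq\Seq$ is \emph{thin over $N$} if every vanishing sequence
which belongs to $N$ has a term disjoint from $A$.
\end{definition}

\begin{lemma}\label{basic}
Suppose that $A$ is thin over $N$.
\begin{enumerate}
\item Let $B\in N$ be a subset of $\Seq$ disjoint from $A$, and let
$\<B_n:n\in\omega\>\in N$ be a sequence in $\K_m$ such that
$B_n\cap I_n\subseteq B$ for all $n$. Then $B_n\cap A=\emptyset$ for
infinitely many $n$.
\item Every $x\in N\cap\omega^\omega$ has only finitely many initial
segments in $A$.
\end{enumerate}
\end{lemma}
\Proof
For (1) use the vanishing sequences $\<B_{r+j}\setminus B:j\in\omega\>$,
$r\in\omega$. For (2) use
$\<\{x\rest n:n\in\omega\}\setminus I_j:j\in\omega\>$.~$\QED$

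For a code $(g,a)$ and $\sigma:\Seq\longrightarrow\Seq^+$ let
$$A(g,a,\sigma)=\{s^\frown k\in J_g:a(s^\frown k)\neq\sigma(s)\}.$$
These are the jumps at which $a$ departs from the plan $\sigma$.

\begin{lemma}\label{exist}
For every $N$ there is a code $(g,a)$ such that $A(g,a,\sigma)$ is thin
over $N$ for every $\sigma$.
\end{lemma}
\Proof
Choose $g$ so that for every function $u:\Seq\longrightarrow\omega$ in $N$
we have $u(s)\leq g(s)$ for all but finitely many $s$. Let $a$ be generic
over $N$ for the poset of finite partial functions from $\Seq$ to $\Seq^+$.

Fix $\sigma$, and let $\<B_j:j\in\omega\>\in N$ be vanishing of width $m$.
Write $C_s=\{s^\frown k:k\in\omega\}$, and note that $|B_j\cap C_s|\leq m$.
Passing to a subsequence in $N$, we may assume that for each $s$ the set
$\{j:B_j\cap C_s\neq\emptyset\}$ is finite or cofinite. Let $E$ be the set
of those $s$ for which it is cofinite.

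We claim that $|E|\leq m$. Suppose that $s_0,\dots,s_m\in E$ are distinct.
Since the sequence is vanishing, for large $j$ the set $B_j$ contains
sequences $s_i{}^\frown k_i$, $i\leq m$, where each $k_i$ is greater than
all entries of $s_0,\dots,s_m$. These $m+1$ sequences are pairwise
incomparable, which is impossible.

For $s\notin E$ the set $C_s\cap\bigcup_jB_j$ is finite. So there is
$u\in N$ such that $u(s)=0$ for $s\in E$, and $k\leq u(s)$ whenever
$s\notin E$ and $s^\frown k\in\bigcup_jB_j$. There are only finitely many
$s$ with $u(s)>g(s)$, and none of them is in $E$. Choose $j_0$ such that
$B_j\cap C_s=\emptyset$ for all these $s$ and all $j\geq j_0$. Then
$$B_j\cap J_g\subseteq D_j \text{ for } j\geq j_0, \text{ where }
D_j=B_j\cap\bigcup_{s\in E}C_s .$$
Each $D_j$ is finite and disjoint from $I_j$. Consider the finite partial
functions $p$ such that, for some $j\geq j_0$, we have
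$p(s^\frown k)=\sigma(s)$ for all $s^\frown k\in D_j$. They form a dense
set. This set belongs to $N$, because it depends on $\sigma$ only through
the finite function $\sigma\rest E$. Hence $a$ extends such a $p$, and for
the corresponding $j$ we get $B_j\cap A(g,a,\sigma)=\emptyset$.~$\QED$

\section{Laver forcing}\label{laver}

Next we show that the iteration keeps thin sets thin. We use Shelah's first
preservation theorem, in the form proved in \cite{Gol} and \cite{GK}.

Let $R_n$, $n\in\omega$, be an increasing sequence of arithmetical binary
relations on $\omega^\omega$, with union $R$. Say that $\eta$ \emph{covers}
$N$ if $f\mathrel R\eta$ for all $f\in N\cap{\mathcal C}$, where
${\mathcal C}=\{f:\exists\eta\ f\mathrel R\eta\}$. Assume that
${\mathcal C}$ and all the sets $\{f:f\mathrel{R_n}\eta\}$ are closed, and
that every $N$ is covered by some $\eta$. A forcing notion ${\mathbb P}$ is
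\emph{preserving} if the following holds. Suppose that ${\mathbb P}\in N$,
$\eta$ covers $N$, $p\in{\mathbb P}\cap N$, and
$\dot f_1,\dots,\dot f_k\in N$ are names for members of ${\mathcal C}$.
Suppose that $f^\star_1,\dots,f^\star_k\in N$, and that there is a sequence
$\<p_n:n\in\omega\>$ of stronger and stronger extensions of $p$ such that
$p_n$ forces $\dot f_i\rest n=f^\star_i\rest n$ for all $i$. Then some
$N$-generic extension of $p$ forces that $\eta$ covers $N[\dot G]$, and
that $\dot f_i\mathrel{R_n}\eta$ whenever $f^\star_i\mathrel{R_n}\eta$.

\begin{theorem}[\cite{GK}, Theorem 2.4]\label{tools}
A countable support iteration of proper preserving forcing notions has a
dense subforcing which is preserving.
\end{theorem}

In our case ${\mathcal C}$ is the set of pairs $f=(m,\<B_j:j\in\omega\>)$
whose second entry is vanishing of width $m$. We code $f$ by the real which
lists $m$ and then the truth values of the statements $t_i\in B_j$, so
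${\mathcal C}$ is closed. A real $\eta$ codes the set
$A=\{t_i:\eta(i)\neq0\}$, and we put
$$f\mathrel{R_n}A\iff f\in{\mathcal C}\ \&\ \exists j\leq n\
B_j\cap A=\emptyset .$$
The assumptions above are satisfied, since the empty set covers every $N$.
Moreover $A$ covers $N$ iff $A$ is thin over $N$.

Recall that a Laver tree is a tree $T\subseteq\Seq$ with a stem, such that
every node extending the stem has infinitely many immediate successors. For
$t\in T$ let $T_t$ consist of the nodes of $T$ comparable with $t$. A
\emph{pure} extension of $T$ is a Laver subtree with the same stem. We say
that $T$ \emph{seals} a dense open set $D$ if every branch of $T$ has an
initial segment $s$ with $T_s\in D$. We need two familiar properties.
\begin{enumerate}
\item[(P1)] Every sentence of the forcing language is decided by a pure
extension of any given condition \cite{Lav}.
\item[(P2)] For every dense open $D$, every condition has a pure extension
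which seals $D$.
\end{enumerate}
To see (P2), call a node $t$ bad if no pure extension of $T_t$ seals $D$.
Almost all immediate successors of a bad node are bad. So if the stem were
bad, then $T$ would have a pure extension in which all nodes extending the
stem are bad. Such a tree has no extension in $D$.

\begin{theorem}\label{pres}
Laver forcing is preserving for these relations.
\end{theorem}
\Proof
Let $A$ be thin over $N$. Suppose that $T$ forces $\dot B\in\K_m$. Call $B$
a \emph{limit value} of $\dot B$ on $T$ if for every $n$ some pure
extension of $T$ forces $\dot B\cap I_n=B\cap I_n$. Limit values exist, by
repeated use of (P1), and they belong to $\K_m$. Call the pair
$(T,\dot B)$ \emph{safe} if it belongs to $N$, $T$ forces $\dot B\in\K_m$
for some fixed $m$, and $\dot B$ has a limit value on $T$ which belongs to
$N$ and is disjoint from $A$.

\begin{lemma}\label{step}
Let $(T,\dot B)$ be safe and let $t$ be the stem of $T$. Let $r\in\omega$,
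let $D\in N$ be dense open, and let $\<\dot C_j:j\in\omega\>\in N$ be
forced to be vanishing of width $m'$. Then for infinitely many immediate
successors $u$ of $t$ in $T$ there are a pure extension $T^u$ of $T_u$ and
a number $j(u)$ such that
\begin{enumerate}
\item $T^u$ seals $D$,
\item $T^u$ forces $\dot B\cap I_r\cap A=\emptyset$,
\item $(T^u,\dot B\cup\dot C_{j(u)})$ is safe.
\end{enumerate}
\end{lemma}
\Proof
Let $m$ and $B$ witness that $(T,\dot B)$ is safe. Working in $N$, choose
for each $n$:
\begin{itemize}
\item a pure extension $U^n$ of $T$ forcing $\dot B\cap I_n=B\cap I_n$,
\item an immediate successor $u_n$ of $t$ in $U^n$, different from
$u_0,\dots,u_{n-1}$,
\item a pure extension $W^n$ of $(U^n)_{u_n}$ which seals $D$,
\item a limit value $B_n$ of $\dot B\cup\dot C_n$ on $W^n$.
\end{itemize}
Then $B_n\in\K_{m+m'}$. Since $\dot C_n$ is forced to miss $I_n$, we have
$B_n\cap I_n\subseteq B$. By Lemma \ref{basic}(1) there are infinitely many
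$n\geq r$ such that $B_n\cap A=\emptyset$. For these $n$ put
$T^{u_n}=W^n$ and $j(u_n)=n$. Clause (2) holds because $W^n$ forces
$\dot B\cap I_r\subseteq B$.~$\QED$

Now let $p$, $\dot f_i$, $f^\star_i$ and $\<p_n:n\in\omega\>$ be as in the
definition of a preserving forcing. By elementarity we may assume that
$\<p_n:n\in\omega\>\in N$. Write
$$\dot f_i=(\dot m_i,\<\dot B^i_j:j\in\omega\>),\qquad
f^\star_i=(m_i,\<B^i_j:j\in\omega\>).$$
Let $j_i$ be the least $j$ with $B^i_j\cap A=\emptyset$, and put
$$\dot B=\bigcup_{i}\dot B^i_{j_i},\qquad B^\star=\bigcup_{i}B^i_{j_i},
\qquad m=\sum_{i}m_i .$$
It is enough to find an $N$-generic extension of $p$ which forces that
$\dot B\cap A=\emptyset$ and that $A$ is thin over $N[\dot G]$.

Passing to a subsequence in $N$, we may assume that $p_n$ forces
$\dot B\in\K_m$ and $\dot B\cap I_n=B^\star\cap I_n$. Choose in $N$ limit
values of $\dot B$ on the conditions $p_n$. By Lemma \ref{basic}(1) one of
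them is disjoint from $A$. Fix $n$ such that $(p_n,\dot B)$ is safe, and
let $t^\star$ be the stem of $p_n$.

Let $\<D_r:r\in\omega\>$ list the dense open sets in $N$. Let
$\<\dot C^r_j:j\in\omega\>$, $r\in\omega$, list the sequences of names in
$N$ which are forced to be vanishing of some fixed width. We build, level
by level, a Laver tree $S$ with stem $t^\star$. To each $t\in S$ extending
$t^\star$ we attach a safe pair $(T^t,\dot B^t)$ such that $T^t$ has stem
$t$. Begin with $(T^{t^\star},\dot B^{t^\star})=(p_n,\dot B)$. If $t\in S$
has length $|t^\star|+r$, apply Lemma \ref{step} to $(T^t,\dot B^t)$, $r$,
$D_r$ and $\<\dot C^r_j:j\in\omega\>$. The successors $u$ and the trees
$T^u$ given by the lemma are the successors of $t$ in $S$ and their trees,
and we put
$$\dot B^u=\dot B^t\cup\dot C^r_{j(u)}.$$
The trees decrease along every branch, so $S_t\subseteq T^t$ for all these
$t$. In particular $S$ extends $p$.

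Let $G$ be a generic filter containing $S$, and let $\ell$ be the generic
real. Put $\ell_r=\ell\rest(|t^\star|+r)$. Then $T^{\ell_r}\in G$ for all
$r$. The tree $T=T^{\ell_{r+1}}$ seals $D_r$. This is a statement about
well-foundedness, so it applies to the branch $\ell$ as well. Thus
$T_s\in D_r\cap N\cap G$ for some $s\subseteq\ell$, and $G$ is generic over
$N$.

The sets $\dot B^{\ell_r}[G]$ increase with $r$. By clause (2) of Lemma
\ref{step}, $\dot B^{\ell_r}[G]\cap I_r$ is disjoint from $A$. Therefore
$\bigcup_r\dot B^{\ell_r}[G]$ is disjoint from $A$. This union contains
$\dot B[G]$, and it contains a term of each sequence
$\<\dot C^r_j[G]:j\in\omega\>$. Finally, every vanishing sequence in $N[G]$
is one of these. Indeed, if its width is $m'$, we can modify its name so
that the name gives the constantly empty sequence whenever the original
value is not vanishing of width $m'$. Hence $A$ is thin over
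$N[G]$.~$\QED$

\begin{lemma}\label{catch}
Let $\alpha<\omega_2$ and let ${\mathcal A}\in\V_\alpha$ be a family of
subsets of $\Seq$. Suppose that, in $\V_\alpha$, for every $N$ some member
of ${\mathcal A}$ is thin over $N$. Then for every
$x\in\omega^\omega\cap\V_{\omega_2}$ some $A\in{\mathcal A}$ contains only
finitely many initial segments of $x$.
\end{lemma}
\Proof
Work in $\V_\alpha$. By (L2) and Theorems \ref{tools} and \ref{pres},
$\V_{\omega_2}$ is an extension by a preserving forcing ${\mathbb P}$.
Given $p\in{\mathbb P}$ and a name $\dot x$ for a member of
$\omega^\omega$, take $N$ containing ${\mathbb P}$, $p$ and $\dot x$. Take
$A\in{\mathcal A}$ thin over $N$. Some extension of $p$ forces that $A$ is
thin over $N[\dot G]$. By Lemma \ref{basic}(2) it forces that $\dot x$ has
only finitely many initial segments in $A$.~$\QED$

{\sc Proof of Theorem \ref{steer}}\hspace{0.2in}
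By (L3) there is $\alpha<\omega_2$ such that the map
$(g,a)\mapsto\sigma_{g,a}$, restricted to the codes in $\V_\alpha$, belongs
to $\V_\alpha$. Then
$${\mathcal A}=\{A(g,a,\sigma_{g,a}):(g,a)\in\V_\alpha\}$$
belongs to $\V_\alpha$. By Lemma \ref{exist}, applied in $\V_\alpha$, it
satisfies the assumption of Lemma \ref{catch}. So for every $x$ there is a
code $(g,a)\in\V_\alpha$ for which (\ref{follow}) holds. Since
$h_g\in\V_\alpha$, any $d$ which dominates $\omega^\omega\cap\V_\alpha$ is
as required.~$\QED$

\section{More on $\UNIF(\J)$}\label{more}

We still have to prove Theorem \ref{main}(3). It follows at once from
Theorem \ref{baire}(3) and the next lemma. The lemma is implicit in the
proof of the main theorem of \cite{MT}, which rests on Lemma 14 of
\cite{Lav}. We deduce it from Lemma \ref{catch}.

\begin{lemma}\label{size}
In $\V_{\omega_2}$, if $X\subseteq2^\omega$ has size $\gc$, then there are
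a countable set $Q$ and a continuous
$e:2^\omega\setminus Q\longrightarrow\omega^\omega$ such that
$e[X\setminus Q]$ is unbounded.
\end{lemma}
\Proof
For $q=\<q_i:i\in\omega\>\in(2^\omega)^\omega$ and $x\notin\ran(q)$, let
$e_q(x)(i)$ be the least $n$ such that $x(n)\neq q_i(n)$. Suppose that for
every $q$ the set $e_q[X\setminus\ran(q)]$ is bounded by some $b_q$. The
sets
$$K^q_n=\{x\in2^\omega:\forall i\ \exists k\leq b_q(i)+n\
x(k)\neq q_i(k)\}$$
are compact and increase with $n$. They miss $\ran(q)$ and cover
$X\setminus\ran(q)$. Let $T^q_n$ be the tree of initial segments of members
of $K^q_n$. For an increasing sequence $l=\<l_n:n\in\omega\>$ put
$$A(q,l)=\bigcup_n\{s\in T^q_n:|s|=l_n\}.$$
Every $x\in X\setminus\ran(q)$ has infinitely many initial segments in
$A(q,l)$.

Use (L3) to find $\alpha$ such that the restriction of $q\mapsto b_q$ to
$\V_\alpha$ is in $\V_\alpha$. Let ${\mathcal A}\in\V_\alpha$ consist of
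the sets $A(q,l)$ with $q,l\in\V_\alpha$. By (L1) there is
$x\in X\setminus\V_\alpha$, and this $x$ has infinitely many initial
segments in each member of ${\mathcal A}$. So we will contradict Lemma
\ref{catch} if we find, in $\V_\alpha$, a member of ${\mathcal A}$ which is
thin over a given $N$.

Let $q$ enumerate $N\cap2^\omega$. If $B\in N\cap\K_m$, then the tree
generated by $B\cap2^{<\omega}$ has at most $m$ infinite branches. They
belong to $N$, so none of them is in $K^q_n$. By K\"onig's lemma
$B\cap T^q_n$ is finite for every $n$.

Let $\<B^n_j:j\in\omega\>$, $n\in\omega$, list the vanishing sequences in
$N$. Put $l_{-1}=0$. At step $n$ choose $j_n$ such that $B^n_{j_n}$
contains no binary sequence of length at most $l_{n-1}$. Then choose
$l_n>l_{n-1}$ greater than the lengths of all members of the finite set
$T^q_n\cap\bigcup_{i\leq n}B^i_{j_i}$. Each $B^i_{j_i}$ is disjoint from
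$A(q,l)$, so $A(q,l)$ is thin over $N$.~$\QED$

We can now describe the classes $\UNIF(\J)$.

\begin{theorem}\label{ideals}
The following hold in Laver's model.
\begin{enumerate}
\item For every $\sigma$-ideal $\J$, all members of $\UNIF(\J)$ are Menger.
\item If $\J$ is generated by closed sets, then all members of $\UNIF(\J)$
are Hurewicz.
\item $X\in\UNIF(\M)$ iff $X$ is Hurewicz and cannot be continuously mapped
onto $2^\omega$.
\item Every separable metrizable space is either Menger or can be
continuously mapped onto $[0,1]$.
\end{enumerate}
\end{theorem}
\Proof
(1) The Polish space $Y$ is a continuous image of $\omega^\omega$, and
$Y\notin\J$. Apply Theorem \ref{main}(1).

(2) Let $Y_0$ be what remains of $Y$ after removing all open sets which are
in $\J$. This is a nonempty closed set, and none of its nonempty relatively
open subsets is in $\J$. Thus $Y_0$ has no isolated points, and every
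member of $\J$ meets $Y_0$ in a relatively meager set. Now $Y_0$ has a
dense $G_\delta$ subset homeomorphic to $\omega^\omega$, and no nonmeager
subset of it is in $\J$. Apply Theorem \ref{main}(2).

(3) This follows from (2) and Lemma \ref{zfc}(1).

(4) A zero-dimensional space embeds in $2^\omega$, so Theorem
\ref{main}(1) applies to it. If the space is not zero-dimensional, then the
distances from one of its points fill a nondegenerate interval, and this
gives a map onto $[0,1]$.~$\QED$

\begin{theorem}\label{hered}
In Laver's model the following are equivalent for $X\subseteq2^\omega$:
\begin{enumerate}
\item $|X|<\gc$,
\item every subset of $X$ is Menger,
\item every subset of $X$ belongs to $\UNIF(\M)$,
\item no Borel function maps $X$ onto $\omega^\omega$.
\end{enumerate}
\end{theorem}
\Proof
Since $\gb=\gc$, sets of size less than $\gc$ are bounded and meager, so
(1) implies the other clauses. If $|X|=\gc$, then Theorem \ref{main}(3)
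gives a subset of $X$ which maps continuously onto $\omega^\omega$, and
hence onto $2^\omega$. The map is defined on a $G_\delta$ set, so it
extends to a Borel function. Thus (2), (3) and (4) all fail.~$\QED$

In particular, among the classes studied in \cite{BJ}, the sets whose Borel
images are all meager and the sets with no dominating Borel image are, in
this model, just the sets of size less than $\gc$.

Theorem \ref{hered} shows that $\ZFCa$ cannot produce a hereditary version,
of the same size $\gb$, of the set constructed in \cite{BS}. It does not
settle the question of \cite{BS} whether there is always an uncountable
hereditary example, since in Laver's model every set of size $\aleph_1$ is
one. We also do not know whether Theorem \ref{ideals}(3) can hold in a
model where $\UNIF(\N)$ contains only countable sets.

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Borel images of sets of
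reals}, Real Anal. Exchange 20 (1994/95), 536--558.

\bibitem{BJbook} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the
Structure of the Real Line}, A K Peters, 1995.

\bibitem{BS} T. Bartoszy\'nski and S. Shelah, \emph{Continuous images of
sets of reals}, Topology Appl. 116 (2001), 243--253.

\bibitem{Cor} P. Corazza, \emph{The generalized Borel conjecture and
strongly proper orders}, Trans. Amer. Math. Soc. 316 (1989), 115--140.

\bibitem{Dow} A. Dow, \emph{Two classes of Fr\'echet--Urysohn spaces},
Proc. Amer. Math. Soc. 108 (1990), 241--247.

\bibitem{Gol} M. Goldstern, \emph{Tools for your forcing construction}, in:
Set Theory of the Reals, Israel Math. Conf. Proc. 6 (1993), 305--360.

\bibitem{GK} M. Goldstern and J. Kellner, \emph{New reals: can live with
them, can live without them}, Math. Log. Q. 52 (2006), 115--124;
arXiv:math/0505471.

\bibitem{Hur} W. Hurewicz, \emph{\"Uber Folgen stetiger Funktionen}, Fund.
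Math. 9 (1927), 193--204.

\bibitem{JMSS} W. Just, A. W. Miller, M. Scheepers and P. J. Szeptycki,
\emph{The combinatorics of open covers II}, Topology Appl. 73 (1996),
241--266.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem{Lav} R. Laver, \emph{On the consistency of Borel's conjecture},
Acta Math. 137 (1976), 151--169.

\bibitem{Mil83} A. W. Miller, \emph{Mapping a set of reals onto the reals},
J. Symbolic Logic 48 (1983), 575--584.

\bibitem{Mil07} A. W. Miller, \emph{A hodgepodge of sets of reals},
arXiv:math/0603691.

\bibitem{MT} A. W. Miller and B. Tsaban, \emph{Point-cofinite covers in the
Laver model}, Proc. Amer. Math. Soc. 138 (2010), 3313--3321.

\bibitem{Rec} I. Rec{\l}aw, \emph{Every Lusin set is undetermined in the
point-open game}, Fund. Math. 144 (1994), 43--54.

\bibitem{TZ} B. Tsaban and L. Zdomskyy, \emph{Scales, fields, and a problem
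of Hurewicz}, J. Eur. Math. Soc. 10 (2008), 837--866.

\end{thebibliography}
\end{document}
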